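\documentclass[11pt,letterpaper]{article}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[round]{natbib}
\usepackage[hidelinks]{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newtheorem*{example}{Two-action example}
\newtheorem*{examplecont}{Two-action example, continued}
\renewcommand{\qedsymbol}{$\blacksquare$}

\newcommand{\R}{\mathbf{R}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\lbar}{\bar{\lambda}}
\DeclareMathOperator{\cav}{cav}

\title{\scshape Slow persuasion by concavification}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Why does the value of slow persuasion solve its Hamilton--Jacobi--Bellman equation even when the sender's flow payoff jumps?
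\citet{ES} proved that it does, in the viscosity sense, by three dynamic-programming arguments.
We give a short proof that uses no dynamic programming.
One application of It\^o's formula shows that in suitable coordinates, the value is the ordinary concave envelope of the flow payoff.
Continuity and both viscosity inequalities follow in a few lines.
The argument covers every bounded Borel flow payoff that is continuous at the two degenerate beliefs, and it also delivers Escud\'e and Sinander's characterisation of the value function.
\end{abstract}

\section{Introduction}
\label{sec:intro}

Static persuasion can be solved with a ruler.
The sender can attain any chord of her payoff function, she cannot beat any line that lies above it, and these two bounds meet at the concave envelope.
We show that the same reasoning works when persuasion is slow.

In the model of \citet{ES}, henceforth ES, a sender controls the speed at which a public belief diffuses, up to a cap, and earns a flow payoff that depends on the belief.
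This payoff may jump, and the sender may bring the belief to a halt, so her value need not be differentiable.
ES's main theorem (their Theorem 1) says that the value is nevertheless a continuous viscosity solution of the Hamilton--Jacobi--Bellman (HJB) equation.

Their proof has three parts.
The first shows that the lower semi-continuous envelope of the value is a super-solution, the second that the upper envelope is a sub-solution, and the third that the two envelopes agree.
Each part takes limits along a sequence of controlled processes, and each rests on Bellman's principle of optimality, which in continuous time is a substantial result in its own right.

We replace all three parts with one accounting identity.
Call a solution of the linear, full-speed branch of the HJB equation an \emph{arc}.
The identity shows that arcs do the job of straight lines: the sender can attain any arc joining two points on the graph of her flow payoff, and she cannot beat any arc that lies above the graph (Lemma~\ref{lemma:bounds}).
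An explicit change of coordinates makes the arcs straight.
In those coordinates, the value must therefore be the concave envelope (Proposition~\ref{prop:cav}).

ES's theorem then reduces to three familiar facts.
A concave envelope is continuous in the interior of its domain, so the value is too.
It has supporting lines, so the value is a super-solution.
And it is affine wherever it is clear of the function beneath it, so the value is a sub-solution.

Besides basic stochastic calculus, the proof needs only the properties of concave functions of one variable.
It involves no principle of optimality, measurable selection or comparison principle.
It also gives more than the original: piecewise continuity of the flow payoff is not needed (Theorem~\ref{theorem:main}), and the value is given by a formula.
The price is that our method, unlike the dynamic-programming one, is tied to two features of ES's model: the state is one-dimensional, and the control affects only its speed.

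\subsection{Related literature}
\label{sec:intro:related}

The only earlier proof of the theorem known to us is ES's (their appendix A), which adapts the textbook argument in \citet[ch.~4]{Pham}.
We use none of ES's results, but we borrow two ideas from them.
One is that the sender should either go at full speed or stop (their Corollary 2).
The other is the pair of functions $H_1,H_2$ in \S\ref{sec:value:coord}, with which they compute examples in their supplemental appendix H.

Concavification in persuasion is due to \citet{AM} and \citet{KG}.
Our version comes from the theory of optimal stopping, where concave envelopes go back to \citet{DY}.
The change of coordinates is that of \citet{DK}, combined with the standard device of subtracting a particular solution to remove a running payoff.
Bounding a stopping value by solutions of the linear equation is the method of \citet{BL} and \citet{CI}.
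Closest to us are \citet{LZ}, who show for Borel rewards that the value of stopping is the infimum of such bounds.
These papers concern stopping, whereas our sender may also slow down, pause and restart.
What we add is the observation that an arc above the flow payoff bounds all of these strategies at once, and that ES's theorem follows directly.
We invoke no theorem about optimal stopping.%
\footnote{\citet{UW} reduce a different persuasion problem, with a terminal payoff and a convex cost of delay, to a stopping problem. They use Root's embedding.}

There are also general ways of bypassing dynamic programming.
\citet{FV} represent the value of a control problem as an infimum of smooth super-solutions, using convex duality.
Our arcs give an explicit representation of this kind.
The stochastic Perron method of \citet{BS} concludes by appeal to a comparison principle, which is false in the present setting (Remark~\ref{remark:comparison}).
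\citet{CPP} characterise value functions when the coefficients are merely measurable, but they assume uniform ellipticity, which rules out halting the state.

\subsection{Roadmap}
\label{sec:intro:roadmap}

The model and the theorem are stated in \S\ref{sec:model}.
The whole proof is in \S\ref{sec:value}, which identifies the value, and \S\ref{sec:viscosity}, which deduces the theorem.
In \S\ref{sec:shape}, we recover ES's description of the value's shape as a by-product.

\section{Model}
\label{sec:model}

ES's theorem is about the sender's best-reply problem.
The decision-maker enters only through the flow payoff, so we leave her in the background.

\subsection{Beliefs and payoffs}
\label{sec:model:payoffs}

Fix $r,\sigma,\lbar>0$ and a bounded Borel \emph{flow payoff} $u:[0,1]\to\R$.
A \emph{strategy} is a progressively measurable process $(\lambda_t)_{t\geq0}$ with values in $[0,\lbar]$.
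It moves the belief $p_t\in[0,1]$ from its prior $p_0$ according to
\[
\dd p_t=\sqrt{\lambda_t}\,\frac{p_t(1-p_t)}{\sigma}\,\dd B_t ,
\]
where $B$ is a standard Brownian motion.%
\footnote{ES require strategies to be adapted to the belief's own filtration. The choice of filtration is immaterial here. Our upper bounds hold in any filtration for which $B$ is a Brownian motion. Our lower bounds use only $\lambda\equiv0$ and the Markov strategies $\lambda_t=\lbar\,\mathbf{1}_{(a,b)}(p_t)$, whose belief processes are obtained by stopping the strong solution of the (Lipschitz) full-speed equation.}
The strategy's payoff is
\[
J\coloneqq\E\left(r\int_0^\infty e^{-rt}u(p_t)\,\dd t\right),
\]
and the \emph{value} $v(p_0)$ is the supremum of $J$ over strategies.

Three facts are immediate.
First, $v$ is bounded, and $v\geq u$ because $\lambda\equiv0$ is a strategy.
Secondly, $\E(p_t)=p_0$, since the belief is a bounded local martingale.
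Thirdly, an interior belief a.s.\ does not reach $0$ or $1$ in finite time, since $p_t/p_0$ and $(1-p_t)/(1-p_0)$ are stochastic exponentials and so stay strictly positive.

\begin{example}
ES's leading example has $u(p)=0$ for $p<2/3$ and $u(p)=3p-1$ for $p\geq2/3$.
The question is whether the sender should stop at the jump, securing a payoff of $1$.
We answer it in \S\ref{sec:shape}.
\end{example}

\subsection{The HJB equation}
\label{sec:model:hjb}

With $k(p)\coloneqq\lbar p^2(1-p)^2/(2r\sigma^2)$, the HJB equation reads
\begin{equation}
w=u+k\max\{0,w''\}.
\tag{HJB}\label{eq:hjb}
\end{equation}
Write $u^\star$ and $u_\star$ for the upper and lower semi-continuous envelopes of $u$.
The solution concept is ES's.

\begin{definition}
\label{def:viscosity}
A function $w:[0,1]\to\R$ is a \emph{viscosity solution} of \eqref{eq:hjb} iff it is continuous and, for every twice continuously differentiable $\phi:(0,1)\to\R$,
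\begin{equation}
w(p)\leq u^\star(p)+k(p)\max\{0,\phi''(p)\}
\tag{sub}\label{eq:sub}
\end{equation}
at each local minimum $p\in(0,1)$ of $\phi-w$, and
\begin{equation}
w(p)\geq u_\star(p)+k(p)\max\{0,\phi''(p)\}
\tag{super}\label{eq:super}
\end{equation}
at each local minimum $p\in(0,1)$ of $w-\phi$.
\end{definition}

\begin{theorem}[viscosity property]
\label{theorem:main}
If the bounded Borel flow payoff $u$ is continuous at $0$ and $1$, then the value $v$ agrees with $u$ at these two points and is a viscosity solution of \eqref{eq:hjb}.
\end{theorem}

ES's theorem is the special case in which $u$ is \emph{piecewise continuous}, meaning that its discontinuities are interior and isolated from one another.
Any such $u$ is Borel and is continuous at $0$ and $1$.
Boundedness is no extra restriction: it holds in ES's model, their proof uses it, and the conclusion can fail without it (appendix~\ref{app:bounded}).

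\begin{remark}
\label{remark:comparison}
Continuity of a value function is usually deduced from a comparison principle.
That short cut is unavailable here.
If $u=\mathbf{1}_{\{1/2\}}$, then $u_\star=0$, so the zero function is a viscosity solution.
It has the same boundary values as the solution $v$, yet $v(1/2)=1$.
\end{remark}

\section{The value as a concave envelope}
\label{sec:value}

Throughout this section, beliefs lie in $(0,1)$, and $u$ need only be bounded and Borel.

\subsection{Arcs}
\label{sec:value:arcs}

\begin{definition}
\label{def:arc}
An \emph{arc} is a continuously differentiable function $h:(0,1)\to\R$ whose derivative is an indefinite integral of $(h-u)/k$.
\end{definition}

For an arc $h$, we let $h''$ denote the locally bounded function $(h-u)/k$, so that
\begin{equation}
h=u+kh''\quad\text{at every point of $(0,1)$.}
\label{eq:arc}
\end{equation}
It\^o's formula holds for any function whose derivative is an indefinite integral of a bounded Borel function, with the latter serving as the second derivative \citep[ch.~3, Problem 7.3]{KS}.%
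\footnote{Here is a proof. On a compact interval, let $F$ be obtained by integrating $f$ twice, with fixed initial conditions. The formula for $F$ is the usual one if $f$ is continuous. It survives bounded pointwise limits of $f$, under which $F$ and $F'$ converge uniformly. So it holds for all bounded Borel $f$.}
It therefore applies to arcs on compact subintervals of $(0,1)$.

\begin{lemma}[two bounds]
\label{lemma:bounds}
Let $h$ be an arc.
\begin{enumerate}
\item[(a)] If $h=u$ at two points $a<b$, then $h\leq v$ on $[a,b]$.
\item[(b)] If $h\geq u$ on $(0,1)$, then $h\geq v$ on $(0,1)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Consider a strategy that keeps the belief in a compact subinterval of $(0,1)$.
By It\^o's formula and \eqref{eq:arc}, the process $e^{-rt}h(p_t)$ has bounded volatility and drift
\[
re^{-rt}\left[\frac{\lambda_t}{\lbar}\bigl(h(p_t)-u(p_t)\bigr)-h(p_t)\right].
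\]
Integrate over $[0,T]$, take expectations and let $T\to\infty$.
Since $h(p_t)$ and $u(p_t)$ are bounded, we obtain
\begin{equation}
h(p_0)-J
=\E\left(r\int_0^\infty e^{-rt}
\left(1-\frac{\lambda_t}{\lbar}\right)\bigl(h(p_t)-u(p_t)\bigr)\,\dd t\right).
\label{eq:gap}
\end{equation}

For (a), take $p_0\in[a,b]$, and set $\lambda_t=\lbar$ until the belief hits $\{a,b\}$ and $\lambda_t=0$ from then on.
At every instant, one of the two brackets in the integrand of \eqref{eq:gap} is zero.
Hence $h(p_0)=J\leq v(p_0)$.

For (b), take any strategy, and for large $n$, switch it off for good once the belief leaves $(1/n,1-1/n)$.
Both brackets are non-negative, so the modified strategy earns at most $h(p_0)$.
As $n\to\infty$, the switching time tends to infinity a.s., because the belief does not reach $0$ or $1$.
By bounded convergence, the original strategy also earns at most $h(p_0)$.
\end{proof}

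\subsection{Straightening the arcs}
\label{sec:value:coord}

Let $\xi>1$ solve $\xi(\xi-1)=2r\sigma^2/\lbar$, and define
\[
H_1(p)\coloneqq p^\xi(1-p)^{1-\xi}
\quad\text{and}\quad
H_2(p)\coloneqq p^{1-\xi}(1-p)^\xi .
\]
Differentiation gives $kH_i''=H_i$ and $H_1'H_2-H_1H_2'=2\xi-1$.
By variation of constants,
\[
g(p)\coloneqq\int_{1/2}^p
\frac{H_1(q)H_2(p)-H_1(p)H_2(q)}{2\xi-1}\,\frac{u(q)}{k(q)}\,\dd q
\]
is an arc, and the arcs are exactly the functions $g+\alpha H_1+\beta H_2$ with $\alpha,\beta\in\R$.

The ratio
\[
x(p)\coloneqq\frac{H_1(p)}{H_2(p)}=\left(\frac{p}{1-p}\right)^{2\xi-1}
\]
is an increasing diffeomorphism from $(0,1)$ onto $(0,\infty)$.
Define the \emph{transform} $\widehat{w}:(0,\infty)\to\R$ of a function $w$ by
\[
\widehat{w}(x(p))\coloneqq\frac{w(p)-g(p)}{H_2(p)} .
\]
The transform and its inverse preserve pointwise inequalities and (semi-)continuity.
The arc $g+\alpha H_1+\beta H_2$ becomes the line $y\mapsto\alpha y+\beta$, so arcs correspond exactly to straight lines.

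\subsection{Characterisation of the value}
\label{sec:value:charac}

We need two textbook facts \citep[Corollary 17.1.5 and Theorems 10.1 and 23.4]{Rockafellar}.
First, take the pointwise supremum of the chords of a function $f:(0,\infty)\to\R$, counting single points of its graph as chords.
If this supremum is finite everywhere, then it equals $\cav f$, the least concave majorant of $f$.
Secondly, a finite concave function on an open interval is continuous and has a supporting line at every point.

\begin{proposition}[concavification]
\label{prop:cav}
We have $\widehat{v}=\cav\widehat{u}$.
In particular, $v$ is continuous on $(0,1)$, and at each $p\in(0,1)$ it has a \emph{supporting arc:} an arc $h\geq v$ with $h(p)=v(p)$.
If $v(p)>u^\star(p)$, then $h=v$ near $p$.
\end{proposition}

\begin{proof}
Every chord of $\widehat{u}$ lies below $\widehat{v}$, by Lemma~\ref{lemma:bounds}(a) and $u\leq v$.
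So $\cav\widehat{u}$ is finite and $\cav\widehat{u}\leq\widehat{v}$.
Every supporting line of $\cav\widehat{u}$ lies above $\widehat{u}$, and thus above $\widehat{v}$ by Lemma~\ref{lemma:bounds}(b).
So $\widehat{v}=\cav\widehat{u}$.
Undoing the transform yields continuity and the supporting arcs.

Suppose that $v(p)>u^\star(p)$.
Since $v$ is continuous and $u^\star\geq u$ is upper semi-continuous, there is a constant $c$ such that $\widehat{u}<c<\widehat{v}$ on a compact interval $I$ with $x(p)$ in its interior.
Replacing $\widehat{v}$ on $I$ by its chord produces a concave majorant of $\widehat{u}$ that lies below $\widehat{v}$, and so equals $\widehat{v}$.
Thus $\widehat{v}$ is affine on $I$, and coincides there with its supporting line at $x(p)$.
\end{proof}

\section{The viscosity property}
\label{sec:viscosity}

Both viscosity inequalities now follow from the fact that a strictly concave function has no interior local minimum.

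\begin{proof}[Proof of Theorem~\ref{theorem:main}]
\emph{Boundary values and continuity.}
Fix $\eps>0$.
Since $u$ is bounded and is continuous at $0$, there is a $K$ such that $|u(q)-u(0)|\leq\eps+Kq$ for all $q\in[0,1]$.
Every strategy has $\E(p_t)=p_0$, so
\[
|v(p_0)-u(0)|\leq\eps+Kp_0\quad\text{for all $p_0\in[0,1]$.}
\]
As $\eps$ was arbitrary, $v(0)=u(0)$ and $v$ is continuous at $0$.
The same argument works at $1$, and Proposition~\ref{prop:cav} gives continuity on $(0,1)$.

For the rest, fix $p\in(0,1)$, a supporting arc $h$ at $p$, and a twice continuously differentiable $\phi$.

\emph{Super-solution.}
Let $v-\phi$ have a local minimum at $p$.
Then so does $h-\phi$.
If \eqref{eq:super} fails, then since $v\geq u_\star$, we must have
\[
h(p)=v(p)<u_\star(p)+k(p)\phi''(p).
\]
As $u_\star\leq u$ is lower semi-continuous, it follows that $h<u+k\phi''$ near $p$, which by \eqref{eq:arc} means that $h''<\phi''$.
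So $h-\phi$ is strictly concave near $p$, a contradiction.

\emph{Sub-solution.}
Let $\phi-v$ have a local minimum at $p$.
If \eqref{eq:sub} fails, then $v(p)>u^\star(p)$, so that $v=h$ near $p$, and also
\[
h(p)=v(p)>u^\star(p)+k(p)\phi''(p).
\]
As $u^\star\geq u$ is upper semi-continuous, it follows that $h>u+k\phi''$ near $p$, which means that $h''>\phi''$.
So $\phi-v=\phi-h$ is strictly concave near $p$, a contradiction.
\end{proof}

\section{The shape of the value function}
\label{sec:shape}

ES use their theorem, together with viscosity theory, to describe the shape of $v$ (their Proposition 1).
That description can instead be obtained straight from Proposition~\ref{prop:cav}.

Let $D$ be the set of discontinuities of $u$.
Let $C$ be the set of $p\in(0,1)$ at which $v$ is \emph{locally strictly convex:} $v(p)$ lies strictly below the chord of $v$ over $[p',p'']$ for all $p'<p<p''$ close enough to $p$.
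Write $\cav u$ for the least concave majorant of $u$ on $[0,1]$.

\begin{proposition}[shape of the value]
\label{prop:shape}
Let $u$ be bounded, piecewise continuous and upper semi-continuous.
Then $v$ is continuous, and:
\begin{enumerate}
\item[(a)] $u\leq v\leq\cav u$, with equalities at $0$ and $1$;
\item[(b)] $v=u$ off $C$, and $v<\cav u$ on $C$;
\item[(c)] $v$ is continuously differentiable on $C$;
\item[(d)] $v$ is twice continuously differentiable on $C\setminus D$, where $v=u+kv''$.
\end{enumerate}
\end{proposition}

We do not presume that $C$ is open, so (c) and (d) are to be read pointwise, in terms of the right-hand derivative $v'_+$, which exists throughout $(0,1)$.
Part (c) says that at each point of $C$, $v$ is differentiable and $v'_+$ is continuous.
Part (d) says that at each point of $C\setminus D$, $v'_+$ has derivative $(v-u)/k$, a function which is continuous there.
On open sets, these are the usual notions.
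Appendix~\ref{app:shape} contains the proof.

\begin{examplecont}
By Lemma~\ref{lemma:bounds}(b) and Proposition~\ref{prop:cav}, stopping at $2/3$ is optimal iff some arc $h$ with $h(2/3)=1$ majorises $u$.
Index the arcs through this point by their slope $s=h'(2/3)$.
To the right of $2/3$, $h-u$ is a multiple of $H_1-x(2/3)H_2$, and is non-negative iff $s\geq3$.
To the left, $h$ has the form $\alpha H_1+\beta H_2$, and is non-negative iff $\beta\geq0$, which is to say
\[
s\leq H_1'(2/3)/H_1(2/3)=(9\xi-6)/2 .
\]
So stopping is optimal iff $\xi\geq4/3$, or equivalently $\lbar\leq9r\sigma^2/2$.
When the inequality is strict, $v$ has supporting arcs with different slopes at $2/3$.
This is the kink in ES's Figure 1.
\end{examplecont}

\section*{Appendices}
\setcounter{subsection}{0}
\renewcommand{\thesubsection}{\Alph{subsection}}

\subsection{Proof of Proposition~\ref{prop:shape} (p.~\pageref{prop:shape})}
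\label{app:shape}

Theorem~\ref{theorem:main} gives continuity and $v=u$ on $\{0,1\}$.
We know that $u\leq v$, and $v\leq\cav u$ follows from $\E(p_t)=p_0$ by Jensen's inequality.
The affine majorants $q\mapsto u(0)+\eps+Kq$ from \S\ref{sec:viscosity} show that $\cav u=u$ at $0$, and likewise at $1$.
This proves (a).

Fix $p\in(0,1)$ and a supporting arc $h$ at $p$, and note that $u^\star=u$.
If $v(p)>u(p)$, then near $p$ we have $v=h>u$ and thus $h''>0$, so that $p\in C$.
If $p\in C$, then $v(p)$ is strictly below a chord of $v$, and every chord of $v$ lies below $\cav u$.
This proves (b).

For (c) and (d), write
\begin{equation}
h-v=H_2\cdot(\psi\circ x),
\quad\text{where }\psi\coloneqq\widehat{h}-\widehat{v}.
\label{eq:psi}
\end{equation}
By Proposition~\ref{prop:cav}, $\psi$ is convex and non-negative, and it vanishes at $y\coloneqq x(p)$.
Hence $v'_+$ exists throughout $(0,1)$, and
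\begin{equation}
|\psi'_+(y+\eta)|\leq\frac{\psi(y+2\eta)}{|\eta|}
\quad\text{for all small $\eta\neq0$.}
\label{eq:slope}
\end{equation}
Now let $p\in C$.
For small $\delta$, we have $v(p+\delta)+v(p-\delta)\geq2v(p)=2h(p)$, so
\begin{equation}
(h-v)(p+\delta)+(h-v)(p-\delta)\leq h(p+\delta)+h(p-\delta)-2h(p).
\label{eq:squeeze}
\end{equation}
Both terms on the left are non-negative, and the right-hand side is $o(\delta)$.
Thus $v$ is differentiable at $p$ with $v'(p)=h'(p)$, and $\psi(y+\eta)=o(\eta)$.
Then \eqref{eq:psi} and \eqref{eq:slope} give $(h-v)'_+(p+\delta)\to0$ as $\delta\to0$, which proves (c).

Suppose in addition that $p\notin D$.
Then $h'$ is differentiable at $p$, with derivative $(v(p)-u(p))/k(p)$.
For (d), it is therefore enough that $(h-v)'_+(p+\delta)=o(\delta)$.
If $v(p)>u(p)$, then this holds because $h=v$ near $p$.
If $v(p)=u(p)$, then $h'$ has derivative zero at $p$, so the right-hand side of \eqref{eq:squeeze} is $o(\delta^2)$.
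Hence $\psi(y+\eta)=o(\eta^2)$, and \eqref{eq:psi} and \eqref{eq:slope} give the claim.
\qed

\subsection{The role of boundedness}
\label{app:bounded}

ES's flow payoffs are bounded, since they are mixtures of finitely many continuous functions on $[0,1]$, and their proof treats boundedness as part of piecewise continuity.
The following example shows that it cannot simply be dropped.

Let $u(p)\coloneqq-|p-1/2|^{-3}$ for $p\neq1/2$, and $u(1/2)\coloneqq0$.
This function is upper semi-continuous with a single discontinuity, and $v(1/2)=0$.
Take $p_0=1/2+\delta$ with $\delta>0$ small.
Under any strategy, $\E\bigl((p_t-p_0)^2\bigr)\leq Mt$, where $M\coloneqq\lbar/(16\sigma^2)$.
By Chebyshev's inequality, at each $t\leq\delta^2/(2M)$ the belief lies in $(1/2,1/2+2\delta)$ with probability at least $1/2$.
Since $u\leq0$, it follows that
\[
v(1/2+\delta)\leq-\frac{1-e^{-r\delta^2/(2M)}}{16\delta^3}\longrightarrow-\infty
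\quad\text{as $\delta\downarrow0$.}
\]
So $v$ is discontinuous, and is not a viscosity solution.

\end{document}
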